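\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Int}{\operatorname{int}}

\title{A short proof of Long's theorem on paths\\ in subgraphs of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be the graph on $\{0,1\}^n$ whose edges are the pairs at Hamming
distance one. Long proved that a subgraph of $Q_n$ with minimum degree $d$
has a path of length $2^d-1$. We prove this by a half-page induction which
uses neither blocks nor Menger's theorem. It shows that from any vertex of
any subgraph of the cube there is a path to some vertex $v$ with at least
$2^{d(v)}$ vertices.

By a separate short argument we also recover Long's theorems on cycles and
on paths with two prescribed ends, including the case of equality.
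\end{abstract}

\section{Introduction}

A graph with minimum degree $d$ has a path of length $d$ (see Dirac
\cite{dirac}), and complete graphs show that no more is true in general. How
much better can one do in a subgraph of the cube $Q_n$? Such a subgraph has
at least $2^d$ vertices, and the main theorem of Long \cite{long} says that
this many can be found on a single path.

\begin{thm}[Long]\label{main}
If $G$ is a subgraph of $Q_n$ with minimum degree at least $d$, then $G$ has
a path of length $2^d-1$.
\end{thm}

A subcube of dimension $d$ has no longer path. Long obtained the
corresponding bound for cycles as well.

\begin{thm}[Long]\label{cycle}
If $G$ is a subgraph of $Q_n$ with minimum degree at least $d\geq 2$, then
$G$ has a cycle of length at least $2^d$.
\end{thm}

In \cite{long} both results are deduced from the following one. Its proof
there takes five sections, and rests on the analysis of a digraph recording
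how the block decompositions of two halves of $G$ interact.

\begin{thm}[Long]\label{ends}
Let $a\neq b$ be vertices of a $2$-connected subgraph $G$ of $Q_n$, and let
all other vertices have degree at least $d$. Then some $a$--$b$ path in $G$
has length at least $2^d-2$. If none has length at least $2^d-1$, then $G$
is a $d$-dimensional subcube and the Hamming distance from $a$ to $b$ is
even.
\end{thm}

Later work has concerned average degree. Leader and Long \cite{leader} showed
that a subgraph of $Q_n$ with average degree $d$ contains a geodesic of length
$d$. Haslegrave, Hu, Kim, Liu, Luan and Wang \cite{crux} used sublinear
expanders to find a cycle of length $2^{d-o(d)}$ in such a subgraph. This does
not give the exact bound of Theorem \ref{main}, and we know of no earlier
proof of that bound other than Long's.

Our purpose is to give a very short proof of Theorem \ref{main}. It is set up
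in Section 2 and completed in Section 3, and it uses no outside results.
Sections 4 and 5, which are not needed for Theorem \ref{main}, prove Theorems
\ref{cycle} and \ref{ends}, quoting only Menger's theorem. In Section 6 we
consider other graphs.

\section{Overview}

Graphs are finite, $d$ is a non-negative integer, and $|G|$ is the number of
vertices of $G$. Thus a path $P$ has length $|P|-1$. A vertex $v$ of a
connected graph $G$ is a \emph{cutvertex} if $G-v$ has at least two
components. The \emph{direction} of an edge of $Q_n$ is the coordinate in
which its ends differ.

As in \cite{long}, we cut $G$ into two connected pieces so that each vertex
loses at most one neighbour. The following is a form of
\cite[Lemma 2.2]{long}.

\begin{lem}\label{split}
Let $a\neq b$ be vertices of a connected subgraph $G$ of $Q_n$. Then $G$ can
be partitioned into connected induced subgraphs $A\ni a$ and $B\ni b$ such
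that all edges between $A$ and $B$ have the same direction.
\end{lem}

\begin{proof}
Let $a$ and $b$ differ in coordinate $i$. Deleting the edges of direction $i$
separates $a$ from $b$; let $M$ be a minimal set of these edges which does so.
Let $A$ and $B$ be the components of $G-M$ containing $a$ and $b$. By
minimality every edge of $M$ joins $A$ to $B$. As $G$ is connected, $G-M$ has
no other component.
\end{proof}

The edges between $A$ and $B$ form a non-empty matching. We call the two ends
of such an edge \emph{partners}.

One would like to follow a long path in $A$, step to the partner of its last
vertex, and continue along a long path in $B$. The difficulty is that the last
vertex may have no partner. Long overcomes this by prescribing both ends of
the path. We instead leave the last vertex free and let its degree determine
how long the path must be. A vertex with no partner has lost no degree, so a
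path ending there needs no extension.

\begin{thm}\label{rooted}
Let $G$ be a connected subgraph of $Q_n$ and let $a\in V(G)$. Then there is a
path $P$ in $G$ from $a$ to some vertex $v$ such that $v$ is not a cutvertex
of $G$ and
\[
|P|\geq 2^{d_G(v)}.
\]
\end{thm}

The condition that $v$ is not a cutvertex will let us walk around $v$ and
reach it from the other piece. Theorem \ref{main} follows at once on applying
Theorem \ref{rooted} to any component of $G$, since $d_G(v)\geq d$.

\section{The Inductive Step}

\begin{proof}[Proof of Theorem \ref{rooted}]
We use induction on $|G|$. If $|G|=1$, take the one-vertex path. Otherwise
choose any $b\neq a$ and let $A$ and $B$ be given by Lemma \ref{split}.

By induction $A$ contains a path $P$ from $a$ to a vertex $x$, not a cutvertex
of $A$, with
\[
|P|\geq 2^p,\qquad\text{where } p=d_A(x).
\]
If $x$ has no partner then $d_G(x)=p$ and $G-x$ is connected, so $P$ is the
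required path. So let $x$ have partner $y$. By induction $B$ contains a path
$Q$ from $y$ to a vertex $w$, not a cutvertex of $B$, with
\[
|Q|\geq 2^q,\qquad\text{where } q=d_B(w).
\]

\noindent\textbf{Case 1:} \emph{$w$ has no partner, or $q\leq p$.}
Following $P$ and then $Q$ gives an $a$--$w$ path with at least
$2^p+2^q\geq 2^{d_G(w)}$ vertices. It remains to see that $G-w$ is connected.
If $w\neq y$, the edge $xy$ joins the connected graphs $A$ and $B-w$. If
$w=y$, then $|Q|=1$, so $q=0$ and $G-w=A$.

\medskip
\noindent\textbf{Case 2:} \emph{$w$ has a partner $z$, and $q\geq p+1$.}
Since $|Q|\geq 2$ we have $w\neq y$, and hence $z\neq x$. Thus $|A|\geq 2$, so
$p\geq 1$, which gives $|P|\geq 2$ and $x\neq a$. The connected graph $A-x$
therefore contains a path from $a$ to $z$. Follow this path, step to $w$,
follow $Q$ backwards to $y$, and step to $x$. This is an $a$--$x$ path with
more than
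\[
2^q\geq 2^{p+1}=2^{d_G(x)}
\]
vertices. Finally $G-x$ is connected, as the edge $zw$ joins $A-x$ to $B$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Endblocks in $A$ and $B$}

We turn to Theorems \ref{cycle} and \ref{ends}. Here we keep Long's endblocks
and exit vertices. We also borrow the idea of passing through an endblock from
one exit vertex to another, which is used in \cite[Section 8]{long} at the
cost of a smaller exponent. Lemma \ref{through} shows that in the cube this
can be done without that cost, and this makes the digraph of \cite{long}
unnecessary.

We use Menger's theorem (see \cite{mgt}) in the following form. If $X$ and $Y$
are sets of two vertices each, and no single vertex meets every $X$--$Y$ path,
then there are two vertex-disjoint $X$--$Y$ paths. The hypothesis always holds
in a $2$-connected graph.

\begin{dfn}
Let $H$ be a connected graph with a root $r$. An \emph{endblock} of $(H,r)$ is
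a pair $(E,c)$, where $E$ is an induced subgraph which is $2$-connected or a
single edge, $c\in V(E)$, and $E-c$ is a component of $H-c$ not containing
$r$. Its \emph{interior} is $\Int(E)=E-c$.
\end{dfn}

Note that $H-\Int(E)$ is connected. We also need a standard fact.
\begin{itemize}
\item[(E1)] For any vertex $z$, each component $W$ of $H-z$ not containing $r$
contains the interior of an endblock. In particular, endblocks exist if
$|H|\geq 2$.
\end{itemize}
Indeed, take a minimal $U\subseteq W$ which is a component of $H-c$ for some
$c$, and let $E=H[U\cup\{c\}]$. If $E$ had a cutvertex $u$, then $u\neq c$,
and a component of $E-u$ avoiding $c$ would contradict minimality.

As in \cite{long}, Theorem \ref{ends} implies Theorem \ref{cycle}.

\begin{proof}[Proof of Theorem \ref{cycle}]
Let $(E,c)$ be an endblock of a component of $G$, with any root. Its interior
vertices have degree at least $d\geq 2$ in $E$, so $E$ is $2$-connected. Let
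$cv$ be an edge of $E$. Theorem \ref{ends} gives a $c$--$v$ path of length at
least $2^d-1$, and $cv$ closes it to a cycle.
\end{proof}

We prove Theorem \ref{ends} by induction on $|G|$, for all $d$ at once. It is
trivial for $d\leq 1$. Let $d=2$ and suppose that no $a$--$b$ path has length
at least three. By $2$-connectivity every vertex lies on an $a$--$b$ path, so
all vertices other than $a$ and $b$ are common neighbours of $a$ and $b$.
Hence $G$ is a square with $a$ opposite $b$, as required.

For the rest of this section and the next, let $d\geq 3$, put $m=2^{d-1}$, and
assume that
\begin{equation}\label{short}
\text{every $a$--$b$ path in $G$ has fewer than $2m$ vertices.}
\end{equation}
We must find an $a$--$b$ path with $2m-1$ vertices and show that $G$ is a
$d$-dimensional subcube.

Take $A$ and $B$ from Lemma \ref{split}, rooted at $a$ and $b$. Each has at
least two vertices, since $d_G(a),d_G(b)\geq 2$. Let $(E,c)$ be an endblock of
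either. Its interior vertices have degree at least $d-1\geq 2$ in $E$. So $E$
is $2$-connected, and induction gives the following.
\begin{itemize}
\item[(E2)] For each $x\in\Int(E)$ there is a $c$--$x$ path in $E$ with at
least $m-1$ vertices. There is one with at least $m$ vertices unless $E$ is a
$(d-1)$-dimensional subcube and $x$ is at even distance from $c$.
\end{itemize}
An \emph{exit} of $E$ is a vertex of $\Int(E)$ which has a partner. There is
at least one, as $c$ is not a cutvertex of $G$. Call an exit $x$ \emph{good}
if $E$ has a $c$--$x$ path with at least $m$ vertices.

\begin{lem}\label{through}
For each endblock $(E,c)$ of $A$ or $B$ there is a path $P_E$ in $\Int(E)$,
with at least $m-1$ vertices, whose two ends are good exits.
\end{lem}

\begin{proof}
By symmetry let $E\subseteq A$. It is enough to make both ends exits. Indeed,
by (E2) all exits are good unless $E$ is a $(d-1)$-dimensional subcube. In
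that case $P_E$ spans $E-c$, so by parity both its ends are at odd distance
from $c$, and they are again good.

Form $H$ from $E$ by deleting all edges from $c$ to vertices which are not
exits. In passing from $G$ to $H$, an exit loses only the edge to its partner,
and any other vertex of $\Int(E)$ loses at most an edge to $c$. So all
vertices of the connected graph $H-c=\Int(E)$ have degree at least $d-1$ in
$H$.

If $H$ is $2$-connected, induction gives a path in $H$ with at least $m$
vertices from $c$ to one of its neighbours in $H$. Deleting $c$ leaves the
required path. So suppose that $H$ is not $2$-connected.

We claim that there are an exit $x_1$ and an endblock $(J,z)$ of $(H-c,x_1)$
such that $H$ has no edge from $c$ to $\Int(J)$. If $c$ is isolated in $H$,
any choice will do. Otherwise let $x_1$ be a neighbour of $c$ in $H$, and let
$(J,z)$ be an endblock of $(H,c)$. We have $z\neq c$, since $J\neq H$. Hence
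$c\notin J$, so no neighbour of $c$ in $H$ lies in $\Int(J)$. This proves the
claim.

The vertices of $\Int(J)$ thus have degree at least $d-1$ in $J$, and $J$ is
$2$-connected. If $\Int(J)$ contains an exit $x_2$ of $E$, induction gives a
$z$--$x_2$ path in $J$ with at least $m-1$ vertices. Preceding it by an
$x_1$--$z$ path in $\Int(E)-\Int(J)$ gives $P_E$.

Suppose finally that $\Int(J)$ contains no exit of $E$. Then every edge of $G$
leaving $\Int(J)$ ends in $\{z,c\}$. As $z$ is not a cutvertex of $G$, some
$u\in\Int(J)$ is adjacent to $c$ in $G$. We apply induction with degree $d$.
If $u$ is unique, apply it to $J$ with ends $z,u$ and append the edge $uc$.
If not, apply it to the $2$-connected graph $G[V(J)\cup\{c\}]$ with ends
$z,c$. Either way we get a $z$--$c$ path with at least $2m-1$ vertices, whose
inner vertices lie in $\Int(J)$. Menger's theorem gives two disjoint paths in
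$G$ from $\{a,b\}$ to $\{z,c\}$, and these avoid $\Int(J)$. Attaching them adds
at least the vertex $b$, contradicting \eqref{short}.
\end{proof}

Fix one such path $P_E$ for each endblock.

\begin{lem}\label{land}
For each endblock $(E,c)$ of $A$ or $B$, some end of $P_E$ has its partner in
the interior of an endblock on the other side.
\end{lem}

\begin{proof}
By symmetry let $E\subseteq A$. Let $y_1,y_2$ be the partners of the ends of
$P_E$, and suppose that neither is interior to an endblock of $B$. Add to $B$
a new vertex $t$, joined to all interior vertices of endblocks of $B$. No
single vertex $z$ meets every path from $\{y_1,y_2\}$ to $\{b,t\}$. For $z=t$
this is because $B$ is connected. For $z\in B$ it is because, by (E1), every
component of $B-z$ contains $b$ or a neighbour of $t$.

By Menger's theorem there are disjoint paths from, say, $y_1$ to $t$ and $y_2$
to $b$. The first enters the interior of some endblock $(F,f)$, necessarily
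through $f$. Stopping it at $f$, we obtain disjoint paths $R_1$ between $f$
and $y_1$ and $R_2$ between $y_2$ and $b$, both avoiding $\Int(F)$. In
particular $f\neq b$.

By Lemma \ref{through}, $F$ has a good exit $y$. Let $x$ be its partner, and
let $S$ be a $y$--$f$ path in $F$ with at least $m$ vertices.

If $x\notin\Int(E)$, go from $a$ to $x$ in $A-\Int(E)$ and then follow $S$,
$R_1$, $P_E$ and $R_2$. If $x\in\Int(E)$, use (E2) to go from $a$ through $c$
to $x$ along a path in $A$ with at least $m-1$ vertices, follow $S$, and go
from $f$ to $b$ in $B-\Int(F)$. In both cases we have an $a$--$b$ path
containing at least $m-1$ vertices of $A$, the path $S$, and the vertex
$b\notin S$. This contradicts \eqref{short}.
\end{proof}

\section{A Tight Bound for Prescribed Ends}

\begin{proof}[Proof of Theorem \ref{ends}]
For each endblock $E$ of $A$ or $B$, choose an endblock $E^*$ on the other
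side as in Lemma \ref{land}. Let $(E,c)$ be any endblock of $A$, and write
$(F,f)$ for $E^*$. Let $P_E$ have ends $x_1,x_2$ with partners $y_1,y_2$,
where $y_1\in\Int(F)$.

Go from $a$ to $c$ in $A-\Int(E)$, through $E$ to $x_1$, across to $y_1$,
through $F$ to $f$, and on to $b$ in $B-\Int(F)$. As $x_1$ is good we can use
at least $m$ vertices of $E$, and by (E2) at least $m-1$ vertices of $F$. This
path has length at least $2m-2=2^d-2$, which is the first assertion.

It remains to identify $G$. By \eqref{short} any such path has exactly $2m-1$
vertices. So $a$ and $b$ are at even distance, $c=a$, $f=b$, and $F$ is a
$(d-1)$-dimensional subcube. Since $E$ was arbitrary, (E1) shows that the
components of $A-a$ are exactly the interiors of the endblocks of $A$. The
same holds for $B-b$ by symmetry.

We claim that every exit of $F$ has its partner in $E$. If not, some
$y_0\in\Int(F)$ has its partner $x_0$ in the interior of another endblock
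$E_0$ of $A$. There are disjoint paths in $B$ from $\{y_1,y_2\}$ to
$\{y_0,b\}$. If $y_2\in F$ this follows from Menger's theorem in $F$.
Otherwise, join $y_1$ to $y_0$ in $\Int(F)$ and $y_2$ to $b$ in $B-\Int(F)$.
Together with $P_E$ these paths form a $y_0$--$b$ path with at least $(m-1)+3$
vertices. Preceding it by the $a$--$x_0$ path in $E_0$ from (E2) contradicts
\eqref{short}. This proves the claim.

It follows that $F^*=E$. Exchanging the roles of the two sides, we see that
$E$ is also a $(d-1)$-dimensional subcube, and that its exits have their
partners in $F$. Each vertex of $E-a$ or $F-b$ has only $d-1$ neighbours on
its own side, and so is an exit.

Let $i$ be the direction of the edges between $A$ and $B$. Changing coordinate
$i$ takes $E$ to a subcube sharing at least $m-1>m/2$ vertices with $F$, and
hence to $F$ itself. As $a$ and $b$ are at even distance, each of the $m$
edges of $Q_n$ between $E$ and $F$ has an exit as one end, and so lies in $G$.
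Thus $V(E)\cup V(F)$ induces a $d$-dimensional subcube in $G$.

In particular $b$ has a partner, which lies in $\Int(E)$. This holds for every
endblock $E$ of $A$, so $A-a$ has only one component and $A=E$. By symmetry
$B=F$, and $G$ is a $d$-dimensional subcube.
\end{proof}

\section{Generalizations}

In Section 3 the cube was used only to split a connected graph into two
connected pieces joined by a matching. The proof of Lemma \ref{split} produces
such a splitting from any matching whose deletion disconnects the graph, and
we may name the pieces so that $a\in A$. The same induction therefore gives
the following.

\begin{thm}\label{general}
Let $G$ be a graph in which every connected induced subgraph with at least two
vertices can be disconnected by deleting the edges of a matching. Then from
each vertex of $G$ there is a path to some vertex $v$ with at least
$2^{d_G(v)}$ vertices. In particular, if $G$ has minimum degree at least $d$
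then it has a path of length $2^d-1$.
\end{thm}

This covers finite subgraphs of the grid $\mathbb{Z}^n$ and of the torus
$C_k^n$ with $k\geq 4$, for which the minimum degree statement is also due to
Long \cite[Section 8]{long}. To check the hypothesis, choose a coordinate on
which two vertices of the subgraph differ. Separate their values by dividing
$\mathbb{Z}$ into two half-lines, or $C_k$ into two arcs with at least two
vertices each. The edges between the resulting parts form a matching.

Long conjectured that Theorem \ref{main} remains true with average degree in
place of minimum degree. Our argument does not settle this, since the vertex
$v$ in Theorem \ref{rooted} may have degree below the average.

\end{document}
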